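\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\un}{\mathfrak u(n)}
\newcommand{\Wc}[1]{\mathcal W_{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title{Nearly K\"ahler structures are local minima of the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez-D\'avila and Mart\'\i n Cabrera characterised the critical points of the energy of $G$-structures, and deduced that almost Hermitian structures of type $\Wc1$, $\Wc3$ or $\Wc4$ are always critical. We determine the Gray--Hervella classes whose members are always local minima. Every nearly K\"ahler structure on a closed manifold minimises the energy in an $L^2$-neighbourhood of itself, with no assumption on the dimension or the curvature. The minimum is strict unless there is a parallel $(2,0)$-form or a round six-sphere factor. No other non-K\"ahler class has this property. The global statement is false, even for irreducible manifolds and within a homotopy class. It does hold on five exceptional $3$-symmetric spaces.
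\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A map between Riemannian manifolds is \emph{harmonic} when it is critical for the energy \cite{EeSa}. Geometric structures compatible with a fixed metric are sections of homogeneous bundles, so the same functional can be used to choose among them. Wood developed this idea for almost complex structures in \cite{Wood1}, where he also took up the question of stability, and for general homogeneous bundles in \cite{Wood2}. A survey is given in \cite{Dav}.

In \cite{GM}, Gonz\'alez-D\'avila and Mart\'\i n Cabrera express the energy of a $G$-structure, and its first and second variations, through the intrinsic torsion. They apply this to the Gray--Hervella classes \cite{GH} of almost Hermitian structures. By \cite[Theorem 4.5]{GM}, the nearly K\"ahler ($\Wc1$), balanced Hermitian ($\Wc3$) and locally conformal K\"ahler ($\Wc4$) structures are critical points, whatever the curvature. The nearly K\"ahler case goes back to Wood.

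Much less is known about the nature of these critical points. Bor, Hern\'andez-Lamoneda and Salvai \cite{BHS} proved that certain types are absolute minima if the metric is conformally flat, or anti-self-dual in dimension four. Their theorem covers the nearly K\"ahler structure of the round $S^6$, and so corrects the instability claimed in \cite{Wood0}. Their argument depends on the hypothesis on the Weyl tensor. Later work concerns the regularity of weak minimisers \cite{He} and the energy in homotopy classes \cite{FL}. The stability studied in \cite{SF} refers to a different functional, for which the metric varies.

In this paper we replace ``critical point'' by ``local minimum'' in every class where this is possible. Our main result, Theorem \ref{main}, says that \emph{every nearly K\"ahler structure on a closed manifold minimises the energy among all orthogonal almost complex structures which are close to it in $L^2$}. The energy grows quadratically away from an explicit finite-dimensional family. This family is a single point unless the manifold has a non-zero parallel $(2,0)$-form or its universal cover has a round six-sphere factor. Each of the classes $\Wc2$, $\Wc3$ and $\Wc4$ contains structures which are not local minima, so the class $\Wc1$ cannot be enlarged (Corollary \ref{classes}).

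The key step is a sharp lower bound for the Laplacian of the minimal connection on $(2,0)$-forms (Theorem \ref{stable}). We obtain it from a Weitzenb\"ock formula whose coefficients are built from the intrinsic torsion (Lemma \ref{typeI}). The only part of the curvature which enters is the one fixed by the Bianchi identity, and the constant does not depend on the dimension.

We then ask whether these local minima are global. In general they are not, even among homotopic structures. On a family of irreducible flag manifolds, the infimum in the homotopy class is asymptotically at most one third of the nearly K\"ahler energy (Theorem \ref{homotopy}). In contrast, the canonical structures of five exceptional $3$-symmetric spaces are absolute minima, unique up to sign (Theorem \ref{five}). To our knowledge, the round $S^6$ was the only strict nearly K\"ahler manifold previously known to give an absolute minimum.

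For simply connected irreducible manifolds, this decides absolute minimality when the dimension exceeds six and the Euler characteristic is non-zero (Corollary \ref{global}). We do not decide it for $3$-symmetric spaces of outer type, nor for non-round six-manifolds whose minimal connection has complex irreducible holonomy. Minimality within the homotopy class also remains open in dimension six.

\section{Preliminaries}

Let $(M,\inp\cdot\cdot)$ be a closed connected Riemannian $2n$-manifold with Levi-Civita connection $\nabla$. By a \emph{structure} we mean an orthogonal almost complex structure $J$, of either orientation. We write $|\cdot|$ for the pointwise tensor norm and $\|\cdot\|$ for the $L^2$-norm, and we put $\|w\|_1^2=\|w\|^2+\|\nabla w\|^2$. Repeated frame indices are summed, and $\{e_\alpha\}$ is a local orthonormal frame.

The skew-symmetric endomorphisms split as $\un\oplus\un^\perp$, according as they commute or anticommute with $J$. The intrinsic torsion is $\xi_X=-\frac12J\nabla_XJ\in\un^\perp$, and the minimal connection is $D=\nabla+\xi$. Up to an additive constant, the energy is the total bending
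\[
B(J)=\tfrac12\|\xi\|^2=\tfrac18\|\nabla J\|^2 .
\]
A structure is \emph{harmonic}, that is, critical for $B$, if and only if $[J,\nabla^*\nabla J]=0$; see \cite{Wood1} and \cite[Theorem 4.1]{GM}.

Suppose that $J$ is nearly K\"ahler, so that $\xi_XY=-\xi_YX$. Then $\xi_{JX}=-J\xi_X$, and the torsion $T=2\xi$ of $D$ is $D$-parallel \cite{Kir,GM}. The connections $D$ and $\nabla$ give the same divergence of vector fields, so we may integrate by parts with $D$. The endomorphism
\[
r=-4\,\xi_{e_\alpha}\xi_{e_\alpha}
\]
is symmetric, non-negative and $D$-parallel, and it commutes with $J$. The structure is \emph{strict} if $r>0$.

The curvature $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ is symmetric in pairs and of type $(1,1)$ in each pair \cite{Gray}. The first Bianchi identity says that $R(X,Y)Z$ and $T(T(X,Y),Z)$ have the same cyclic sum. Extend the metric complex bilinearly, take a unitary frame $\{Z_i\}$ of $T^{1,0}M$, and put
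\[
\tau_{ijk}=\inp{T(Z_i,Z_j)}{Z_k},\qquad
R_{i\bar jk\bar l}=\inp{R(Z_i,\bar Z_j)Z_k}{\bar Z_l}=R_{k\bar li\bar j}.
\]
Then $\tau$ is totally skew, $T(Z_i,Z_j)=\tau_{ijk}\bar Z_k$, $T(Z_i,\bar Z_j)=0$ and $\inp{rZ_k}{\bar Z_l}=\tau_{ikm}\bar\tau_{ilm}$. The Bianchi identity and $D\tau=0$ give
\begin{gather}
R_{i\bar jk\bar l}-R_{k\bar ji\bar l}=-\tau_{ikm}\bar\tau_{jlm},\label{bianchi}\\
R_{q\bar pi\bar j}\tau_{jlm}+R_{q\bar pl\bar j}\tau_{ijm}+R_{q\bar pm\bar j}\tau_{ilj}=0.\label{invariance}
\end{gather}
We write $D_i$ and $D_{\bar j}$ for the components of covariant derivatives. For a $(1,0)$-form $\alpha$, the Ricci identities are
\begin{equation}\label{ricci}
\begin{aligned}
D_{\bar j}D_i\alpha_k-D_iD_{\bar j}\alpha_k&=R_{i\bar jk\bar p}\alpha_p,\\
D_{\bar i}D_{\bar j}\alpha_k-D_{\bar j}D_{\bar i}\alpha_k&=-\bar\tau_{ijm}D_m\alpha_k .
\end{aligned}
\end{equation}

\section{Detecting local minima via the intrinsic torsion}

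Let $J$ be harmonic. Then $S=-J\nabla^*\nabla J$ is symmetric and commutes with $J$. On fields $w$ of skew-symmetric endomorphisms, define
\[
Q_J(w)=\int_M\bigl(|\nabla w|^2-\inp{Sw}{w}\bigr)dv .
\]
As for harmonic maps into spheres, the expansion of the energy at a critical point is exactly quadratic.

\begin{lemma}\label{exact}
If $J$ is harmonic, then $8\bigl(B(J')-B(J)\bigr)=Q_J(J'-J)$ for every structure $J'$.
\end{lemma}

\begin{proof}
Put $w=J'-J$. From $J'^2=J^2$ we get
\begin{equation}\label{constraint}
Jw+wJ=-w^2 .
\end{equation}
Since $S$ commutes with $J$, it follows that $2\tr(SJw)=-\tr(Sw^2)=\inp{Sw}{w}$. Hence $2\inp{\nabla^*\nabla J}{w}=-2\tr(SJw)=-\inp{Sw}{w}$. Now expand $\|\nabla J+\nabla w\|^2$.
\end{proof}

Thus the restriction of $Q_J$ to $\Gamma(\un^\perp)$ is a positive multiple of the Hessian of $B$. We call $J$ \emph{stable} if this restriction is non-negative. In that case its null vectors, the \emph{Jacobi fields}, form the kernel of an elliptic operator.

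The next result follows from a standard compactness argument, in the manner of \cite{BE}. It is \eqref{constraint} that allows a neighbourhood in $L^2$.

\begin{theorem}\label{criterion}
Let $J$ be harmonic and stable. Suppose that $J_y$ is a smooth family of harmonic structures, parametrised by a finite-dimensional vector space, such that $J_0=J$ and the differential at $y=0$ is an isomorphism onto the Jacobi fields. Then $B(J_y)=B(J)$, and there are $\varepsilon,c>0$ with the following property. For each structure $J'$ with $\|J'-J\|<\varepsilon$ there is $y$ such that
\[
B(J')\geq B(J)+c\,\|J'-J_y\|_1^2 .
\]
\end{theorem}

\begin{proof}
The function $B(J_y)$ is constant because each $J_y$ is critical. Fix a closed ball about $0$ on which $\|J_y-J\|\geq c_0|y|$, with $c_0>0$. If the statement fails, there are structures $J'_k\to J$ in $L^2$ which violate the inequality with $c=1/k$ for all $y$.

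Let $y_k$ minimise $\|J'_k-J_y\|$ on the ball. Then $y_k\to0$. Hence, for large $k$, the field $w_k=J'_k-J_{y_k}$ is $L^2$-orthogonal to the derivatives of $J_y$ at $y_k$. Moreover $w_k\neq0$ and $\|w_k\|\to0$. By Lemma \ref{exact}, $v_k=w_k/\|w_k\|_1$ satisfies $Q_{J_{y_k}}(v_k)<8/k$.

A subsequence of $v_k$ converges to some $v$, weakly in $W^{1,2}$ and strongly in $L^2$. By \eqref{constraint}, $J_{y_k}v_k+v_kJ_{y_k}=-w_kv_k$ tends to zero in $L^1$. So $v$ takes values in $\un^\perp$. Lower semicontinuity gives $Q_J(v)\leq0$, so $v$ is a Jacobi field. It is also orthogonal to all Jacobi fields, whence $v=0$. But then $\|\nabla v_k\|\to1$ and $Q_{J_{y_k}}(v_k)\to1$, a contradiction.
\end{proof}

Both proofs apply unchanged when $J'$ is only of class $W^{1,2}$, as in \cite{He}.

\begin{lemma}\label{form}
Let $J$ be nearly K\"ahler, $\varphi\in\Gamma(\un^\perp)$ and $\eta\in\Gamma(\un)$. Then $J$ is harmonic, $S=r$, and
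\begin{align}
Q_J(\varphi)&=\int_M\bigl(|D\varphi|^2-\tfrac12\inp{r\varphi}{\varphi}\bigr)dv,\label{hess}\\
Q_J(\varphi+\eta)&=Q_J(\varphi)+\|D\eta\|^2+\|[\xi,\eta]\|^2\label{full}\\
&\quad-\int_M\bigl(\inp{r\eta}{\eta}+4\inp{D\varphi}{[\xi,\eta]}\bigr)dv.\notag
\end{align}
\end{lemma}

\begin{proof}
From $\nabla J=-[\xi,J]$, $D\xi=0$ and $\xi_{e_\alpha}e_\alpha=0$ we obtain $\nabla^*\nabla J=-[\xi_{e_\alpha},[\xi_{e_\alpha},J]]=rJ$. The components of $\nabla(\varphi+\eta)$ in $\un^\perp$ and $\un$ are $D\varphi-[\xi,\eta]$ and $D\eta-[\xi,\varphi]$.

The sum $\inp{\xi_{e_\alpha}\varphi}{\varphi\xi_{e_\alpha}}$ changes sign when $e_\alpha$ is replaced by $Je_\alpha$, so it vanishes. Therefore $|[\xi,\varphi]|^2=2\sum_\alpha|\xi_{e_\alpha}\varphi|^2=\frac12\inp{r\varphi}{\varphi}$. Finally, integration by parts gives $\int\inp{D\eta}{[\xi,\varphi]}=\int\inp{D\varphi}{[\xi,\eta]}$. Both formulae follow.
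\end{proof}

\section{Locally minimising almost Hermitian structures}

Let $J$ be nearly K\"ahler. Choose an orthogonal $D$-parallel splitting into complex subbundles, or \emph{blocks},
\[
T^{1,0}M=E_0\oplus E_1\oplus\dots\oplus E_s ,
\]
where $E_0=\ker r$ and $E_1,\dots,E_s$ are irreducible under the full holonomy group of $D$. On $E_a$, $r$ is a constant $\lambda_a$, with $\lambda_0=0$ and $\lambda_a>0$ otherwise. The form $\tau$ vanishes if one argument lies in $E_0$. We use frames adapted to the splitting, and write $i\in a$ for $Z_i\in E_a$. Define the partial Ricci forms $\rho^a_{k\bar l}=\sum_{i\in a}R_{i\bar ik\bar l}$.

The following description of $\tau$ is essentially due to Nagy \cite[\S3]{Nagy}. We include a short proof, which does not require $M$ to be strict or simply connected.

\begin{lemma}\label{families}
The set $\{1,\dots,s\}$ is partitioned into \emph{families} of the three types below, and $\tau$ is the sum of its restrictions to the products indicated. For $a\geq1$, the form $\rho^a$ is a scalar $\rho^a_b$ on each $E_b$.
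\begin{enumerate}
\item[\rm(I)] $\{a\}$, with $\tau$ on $E_a\times E_a\times E_a$. Here $\rho^a_a=0$.
\item[\rm(II)] $\{a,b\}$, with $\tau$ on $E_a\times E_a\times E_b$. Here
\[
\rho^a_a=\tfrac12\lambda_b,\quad \rho^a_b=-\lambda_b,\quad \rho^b_a=-\tfrac12\lambda_a,\quad \rho^b_b=\lambda_a .
\]
\item[\rm(III)] $\{a,b,c\}$, with $\tau$ on $E_a\times E_b\times E_c$. Here $\rho^a_b=-\frac12\lambda_b$, and likewise for any two distinct members.
\end{enumerate}
If $b$ is not in the family of $a$, then $R(Z_i,\bar Z_j)$ vanishes on $E_b$ for $i,j\in a$.
\end{lemma}

\begin{proof}
By pair symmetry, $R_{i\bar jk\bar l}=0$ unless $i,j$ lie in one block and $k,l$ lie in one block. Hence \eqref{bianchi} yields
\begin{equation}\label{mixed}
R_{i\bar jk\bar l}=-\tau_{ikm}\bar\tau_{jlm}\qquad(i,j\in a,\ \ k,l\in b,\ \ a\neq b).
\end{equation}
By Schur's lemma, the parallel form $\sum_{i\in a}\tau_{ikm}\bar\tau_{ilm}$ restricts to a constant scalar $r^a_b\geq0$ on $E_b$. We have $\sum_ar^a_b=\lambda_b$. Contracting \eqref{invariance} with $\bar\tau_{ilm}$ gives $\sum_a\lambda_a\rho^a=0$. Therefore
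\begin{equation}\label{rho}
\rho^a_b=-r^a_b\quad(a\neq b),\qquad \lambda_a\rho^a_a=\sum_{c\neq a}\lambda_cr^c_a .
\end{equation}

We claim that the holonomy modules $E_1,\dots,E_s$ are pairwise inequivalent. Suppose that $E_a\cong E_b$ with $a\neq b$. The isomorphism commutes with the curvature, so $0\leq\rho^a_a=\rho^a_b\leq0$. By \eqref{rho}, $\tau_{ikm}=0$ whenever $i\in a$ and $k\notin a$. By \eqref{mixed}, $R(Z_i,\bar Z_j)$ vanishes on $E_b$ for $i,j\in a$, and hence also on $E_a$. Then \eqref{bianchi} gives $\tau_{ikm}=0$ for $i,k\in a$. Thus $\lambda_a=0$, which is false.

Let $U_{ab}$ be the span of $T(E_a,E_b)$. It is parallel, so by the claim it is a sum of some of the $\bar E_c$ with $c\geq1$. The left side of \eqref{bianchi} vanishes unless $i,k$ and $j,l$ determine the same unordered pair of blocks. So the $U_{ab}$ for distinct unordered pairs are orthogonal. Consequently, for each $c\geq1$ there is exactly one unordered pair $a,b$ with $\tau(E_a,E_b,E_c)\neq0$. This gives the partition.

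By the skew-symmetry of $\tau$, in type II we have $r^a_a=r^b_a=\frac12\lambda_a$ and $r^a_b=\lambda_b$. In type III we have $r^a_b=r^c_b=\frac12\lambda_b$. The remaining assertions follow from \eqref{mixed} and \eqref{rho}.
\end{proof}

For a tensor field $\beta$, put
\[
\|D'_c\beta\|^2=\int_M\sum_{i\in c}|D_i\beta|^2dv,\qquad
\|D''_c\beta\|^2=\int_M\sum_{i\in c}|D_{\bar i}\beta|^2dv,
\]
and let $\|D_c\beta\|^2$ be their sum, so that $\|D\beta\|^2=\sum_c\|D_c\beta\|^2$. If $\beta$ is a section of $E_a^*\otimes E_b^*$ and $c\geq1$, integration by parts and \eqref{ricci} give the Bochner identity
\begin{equation}\label{bochner}
\|D''_c\beta\|^2-\|D'_c\beta\|^2=(\rho^c_a+\rho^c_b)\|\beta\|^2 .
\end{equation}
This gives no lower bound for a family of type I, where we need another formula.

\begin{lemma}\label{typeI}
Let $\{a\}$ be a family of type I, and put $E=E_a$ and $\lambda=\lambda_a$. All frame indices below refer to $E$.
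\begin{enumerate}
\item[\rm(i)] If $\alpha$ is a section of $E^*$, or of $E^*\otimes E_b^*$ with $b\neq a$, then $\|D_a\alpha\|^2\geq\frac\lambda2\|\alpha\|^2$. In the case of equality, $D_i\alpha_k$ is skew in $i,k$, and $\bar\tau_{ikm}D_{\bar j}\alpha_k$ is skew in $i,j$.
\item[\rm(ii)] If $\beta$ is a section of $\Lambda^2E^*$, then $\|D_a\beta\|^2\geq\frac\lambda2\|\beta\|^2$. In the case of equality, $\beta_{kl}=\tau_{klm}\bar\alpha_m$, where $\alpha\in\Gamma(E^*)$ gives equality in {\rm(i)}.
\end{enumerate}
\end{lemma}

\begin{proof}
For matrices $X$ and $Y$, put
\[
P(X)=\sum_m|\bar\tau_{ikm}X_{ik}|^2,\qquad
N(Y)=\bar\tau_{ikm}\tau_{jlm}Y_{jk}\bar Y_{il}.
\]
The matrices $(\tau_{ikm})_{ik}$, indexed by $m$, are orthogonal and have squared norm $\lambda$. Hence $P(X)\leq\lambda|X|^2$, and equality forces $X$ to be skew. With $U_{jim}=\bar\tau_{ikm}Y_{jk}$ we have $N(Y)=U_{jim}\bar U_{ijm}$ and $|U|^2=\lambda|Y|^2$. Hence $-N(Y)\leq\lambda|Y|^2$, with equality exactly when $U_{jim}$ is skew in $i,j$. Also, by \eqref{bianchi},
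\begin{equation}\label{contract}
\bar\tau_{ikm}R_{i\bar jk\bar p}=-\tfrac12\lambda\,\bar\tau_{jpm}.
\end{equation}

For (i), take $X_{ik}=D_i\alpha_k$ and $Y_{jk}=D_{\bar j}\alpha_k$. We integrate by parts twice, and use \eqref{ricci} and \eqref{contract}:
\begin{align*}
\int P(X)&=-\int\bar\tau_{ikm}\tau_{jlm}(D_{\bar j}D_i\alpha_k)\bar\alpha_l\\
&=\int N(Y)-\int\bar\tau_{ikm}\tau_{jlm}R_{i\bar jk\bar p}\alpha_p\bar\alpha_l
=\int N(Y)+\tfrac12\lambda^2\|\alpha\|^2 .
\end{align*}
The bounds for $P$ and $-N$ now give the inequality and the conditions for equality. A factor $E_b^*$ adds no curvature term, by the last assertion of Lemma \ref{families}.

For (ii), note that $\Lambda^2E^*$ is the orthogonal sum of two parallel subbundles, which we may treat separately. The first consists of the forms $\beta_{kl}=\tau_{klm}\bar\alpha_m$. For these, $\|\beta\|^2=\lambda\|\alpha\|^2$ and $\|D_a\beta\|^2=\lambda\|D_a\alpha\|^2$, so (i) applies.

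The second is defined by $\bar\tau_{klm}\beta_{kl}=0$. Repeat the computation in (i) with $\beta_{kq}$ in place of $\alpha_k$, summing over $q$. The Ricci identity adds to the right side the integral of
\[
-\bar\tau_{ikm}\tau_{jlm}R_{i\bar jq\bar p}\,\beta_{kp}\bar\beta_{lq}.
\]
Contract \eqref{invariance} with $\bar\tau_{ikm}$. The first and third terms become equal, and so
\[
\bar\tau_{ikm}\tau_{jlm}R_{q\bar pi\bar j}=-\tfrac12\lambda R_{q\bar pl\bar k}.
\]
Since $\beta$ is skew, \eqref{bianchi} shows that the additional term is
\[
\tfrac12\lambda R_{q\bar pl\bar k}\,\beta_{kp}\bar\beta_{lq}
=-\tfrac14\lambda\sum_m|\bar\tau_{kpm}\beta_{kp}|^2=0 .
\]
The inequality follows as before.

If equality holds on this second subbundle, then $D_i\beta_{kq}$ is totally skew. Hence $\bar\tau_{ikm}D_i\beta_{kq}=\bar\tau_{ikm}D_q\beta_{ik}=0$. Equality in the bound for $P$ then gives $D'_a\beta=0$. By \eqref{bochner}, $D''_a\beta=0$ as well, and therefore $\beta=0$.
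\end{proof}

\begin{lemma}\label{rest}
Let $\beta$ be a section of $E_a^*\otimes E_b^*$. Unless $a=b$ and $\{a\}$ is a family of type I, we have $\|D\beta\|^2\geq\frac12(\lambda_a+\lambda_b)\|\beta\|^2$.
\end{lemma}

\begin{proof}
By \eqref{bochner}, $\|D_c\beta\|^2\geq|\rho^c_a+\rho^c_b|\,\|\beta\|^2$ for $c\geq1$.

Suppose first that no family contains both $a$ and $b$. If $a\geq1$, the sum of $\|D_c\beta\|^2$ over the family of $a$ is at least $\frac12\lambda_a\|\beta\|^2$. For type I this is Lemma \ref{typeI}(i). For types II and III, some $c$ in the family has $|\rho^c_a|\geq\frac12\lambda_a$, while $\rho^c_b=0$. The same holds for the family of $b$, and we add the two bounds.

Now suppose that $a$ and $b$ lie in one family of type II or III. If $a=b$, some $c$ has $2|\rho^c_a|\geq\lambda_a$. If $a\neq b$ in type II, the choices $c=a$ and $c=b$ contribute $\frac12\lambda_b$ and $\frac12\lambda_a$. If $a\neq b$ in type III, the third member contributes $\frac12(\lambda_a+\lambda_b)$.
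\end{proof}

We need two facts about the round six-sphere. Up to isometry, its only nearly K\"ahler structure is the Cayley structure \cite{Fri}, whose group of holomorphic isometries is $G_2$. Every conformal image of this structure is an absolute minimum of the energy \cite[Theorem 2]{BHS}.

\begin{theorem}\label{stable}
Every nearly K\"ahler structure on a closed manifold $M$ is stable. Moreover, the universal cover splits as a product of nearly K\"ahler manifolds
\[
\widetilde M=M_0\times S_1\times\dots\times S_k\times M'\qquad(k\geq0),
\]
where $M_0$ is K\"ahler and the $S_i$ are round six-spheres, in such a way that:
\begin{enumerate}
\item[\rm(i)] deck transformations preserve the factors $M_0$ and $M'$ and permute the $S_i$;
\item[\rm(ii)] each Jacobi field of $M$ lifts to a sum $\varphi_0+\sum_i\mathcal L_{X_i}J$, where $\varphi_0$ is a parallel field on $M_0$ and $X_i$ is a conformal vector field of $S_i$.
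\end{enumerate}
\end{theorem}

\begin{proof}
Given $\varphi\in\Gamma(\un^\perp)$, let $\beta^{ab}$ be the component in $E_a^*\otimes E_b^*$ of the form $\beta_{ij}=\inp{\varphi Z_i}{Z_j}$. Equation \eqref{hess} reads
\begin{equation}\label{sum}
\tfrac12Q_J(\varphi)=\sum_{a,b}\Bigl(\|D\beta^{ab}\|^2-\tfrac14(\lambda_a+\lambda_b)\|\beta^{ab}\|^2\Bigr).
\end{equation}
Each summand is non-negative by Lemmas \ref{typeI} and \ref{rest}. This proves stability.

\emph{The splitting.} Jacobi fields lift to Jacobi fields on finite covers. On passing to such a cover, the number $s\leq n$ cannot decrease. We work on a finite normal cover for which it is largest. Its blocks $E_1,\dots,E_s$ then remain irreducible on all further finite covers.

The real distributions defined by $E_0$ and by the families are preserved by $D$ and by each $\xi_X$, and hence by $\nabla$. They give a de Rham splitting of $\widetilde M$ into nearly K\"ahler factors. Let $M_0$ correspond to $E_0$, let the $S_i$ be those factors of type I which are round six-spheres, and let $M'$ be the product of the others. The blocks $E_1,\dots,E_s$ are pairwise inequivalent, so they are canonically determined. This gives (i).

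Let $\varphi$ be a Jacobi field. By \eqref{sum} and the two lemmas, $\beta^{00}$ is parallel, and all other components vanish except the $\beta^{aa}$ with $\{a\}$ of type I. Fix such an $a$ with $\beta^{aa}\neq0$. We use the notation of Lemma \ref{typeI}, and let $\nu\geq3$ be the rank of $E$. Then $\beta^{aa}_{kl}=\tau_{klm}\bar\alpha_m$, where $\alpha$ gives equality in Lemma \ref{typeI}(i) and $D_c\alpha=0$ for $c\neq a$. So the lift of $\alpha$ is a form on the corresponding factor $\Sigma$ of $\widetilde M$.

\emph{The matrix $D_{\bar j}\alpha_k$ is scalar.} At each point, let $\mathcal C$ be the set of matrices with $N(Y)=-\lambda|Y|^2$, acting by $Y\bar Z_j=Y_{jk}\bar Z_k$. By the condition for equality, $Y\in\mathcal C$ exactly when $\bar\tau(Yu,v,w)=\bar\tau(u,Yv,w)$. Such a $Y$ can then be moved between any two arguments. For $Y,Y'\in\mathcal C$,
\[
\bar\tau(YY'u,v,w)=\bar\tau(u,Yv,Y'w)=\bar\tau(Y'Yu,v,w).
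\]
As $\lambda>0$, it follows that $\mathcal C$ is a commutative algebra with unit. It is closed under adjoints, because $N(Y^*)=N(Y)$. So $\mathcal C$ is spanned by its minimal orthogonal projections. Parallel transport permutes these, and on a finite cover each of them is parallel. By our choice of cover there is only one. Thus $D_{\bar j}\alpha_k=f\delta_{jk}$ for a complex function $f$ on $\Sigma$.

\emph{The factor $\Sigma$ is a round six-sphere.} By \eqref{ricci},
\begin{equation}\label{second}
D_{\bar j}D_i\alpha_k=\delta_{jk}D_if+R_{i\bar jk\bar p}\alpha_p .
\end{equation}
From $\rho^a=0$ and \eqref{bianchi} we have
\begin{equation}\label{einstein}
R_{i\bar kk\bar p}=\lambda\delta_{ip}.
\end{equation}
The left side of \eqref{second} is skew in $i,k$. Symmetrising in $i,k$ and summing over $j=k$, we obtain
\[
D_if=-\kappa\alpha_i,\qquad \kappa=\frac{\lambda}{\nu+1}.
\]
Hence $f\not\equiv0$, $D_{\bar j}D_if=-\kappa f\delta_{ij}$, and $D_jD_if$ is skew.

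The trace of the second identity in \eqref{ricci} is $(\nu-1)D_{\bar i}f=\bar\tau_{mki}D_m\alpha_k$. By \eqref{second} and \eqref{contract}, it follows that
\[
(\nu-1)D_{\bar j}D_{\bar i}f=\bar\tau_{mji}D_mf-\tfrac12\lambda\,\bar\tau_{jpi}\alpha_p ,
\]
which is also skew in $i,j$. The Riemannian Hessian is the symmetric part of $D^2f$, and $D_iD_{\bar j}f=D_{\bar j}D_if$. Therefore
\[
\nabla^2f=-\kappa f\inp\cdot\cdot\qquad\text{on }\Sigma .
\]
Obata's theorem \cite{Ob} says that a complete manifold with a non-zero real solution of this equation is a round sphere, and that the solutions are the first spherical harmonics. An almost complex sphere of dimension at least six is $S^6$ \cite{BS}. So $\Sigma$ is one of the $S_i$.

\emph{Identification of the fields.} The complex first harmonic $f$ determines $\beta^{aa}$. So $\beta^{aa}$ lies in a fixed space of fields on $S_i$, of real dimension at most $14$. Applied to $S_i$ itself, the argument shows that this space contains all Jacobi fields of $S_i$.

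If $X$ is conformal, its flow preserves $B$ along the orbit of $J$, so $\mathcal L_XJ$ is a Jacobi field by Lemma \ref{exact}. If $\mathcal L_XJ=0$, the flow is homothetic, since a non-constant conformal factor would create a non-zero Lee form. It is then isometric, and $X\in\mathfrak g_2$. So the fields $\mathcal L_XJ$ form a space of dimension $\dim\mathfrak{so}(7,1)-\dim\mathfrak g_2=14$. This proves (ii).
\end{proof}

\begin{theorem}\label{main}
Let $J$ be a nearly K\"ahler structure on a closed manifold $M$. There are $\varepsilon,c>0$, and a finite-dimensional family $J_y$ of harmonic structures with $J_0=J$ and $B(J_y)=B(J)$, such that
\[
B(J')\ \geq\ B(J)+c\,\inf_y\|J'-J_y\|_1^2
\]
for every structure $J'$ with $\|J'-J\|<\varepsilon$.

If $M$ has no non-zero parallel $(2,0)$-form and $\widetilde M$ has no round six-sphere factor, the family reduces to $J$, and the local minimum is strict.
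\end{theorem}

\begin{proof}
We use the splitting of Theorem \ref{stable}. Let $V_0$ be the space of parallel skew-symmetric endomorphisms of $TM_0$ which anticommute with $J$. Let $V_i$ be the orthogonal complement of $\mathfrak g_2$, for the Killing form, in the conformal algebra of $S_i$. For $y=(y_0,\dots,y_k)$ in $V=V_0\oplus\dots\oplus V_k$, let $J_y$ be the product structure on $\widetilde M$ given by
\[
e^{y_0}Je^{-y_0}\ \text{ on }M_0,\qquad(\exp y_i)^*J\ \text{ on }S_i,\qquad J\ \text{ on }M'.
\]
Each factor is harmonic, and hence so is $J_y$.

The deck group $\Gamma$ acts linearly on $V$, and $y\mapsto J_y$ is equivariant. Its differential at $0$ is injective. By Theorem \ref{stable}, the image contains the lift of every Jacobi field of $M$, and the preimage of such a lift is fixed by $\Gamma$.

For $y$ in the fixed subspace $V^\Gamma$, the structures $J_y$ descend to $M$. They are harmonic, so their energy is constant. By Lemma \ref{exact}, their derivatives at $0$ are Jacobi fields. Thus this family satisfies the hypotheses of Theorem \ref{criterion}. Under the final assumptions there are no non-zero Jacobi fields, and $V^\Gamma=0$.
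\end{proof}

\begin{corollary}\label{classes}
Let $n\geq2$. All the structures of a Gray--Hervella class, on closed $2n$-manifolds, are local minima of the energy if and only if the class is contained in $\Wc1$.
\end{corollary}

\begin{proof}
One implication is Theorem \ref{main}. For the other we need examples of types $\Wc2$, $\Wc4$ and, if $n\geq3$, $\Wc3$. Give $T^{2n}$ the metric
\[
dx^2+dy^2+\sum_{i=1}^{2n-2}e^{2c_iu(x)}dy_i^2,
\]
where $u$ is periodic and non-constant. Take the frame $X=\partial_x$, $Y=\partial_y$, $e_i=e^{-c_iu}\partial_{y_i}$. Its only non-zero covariant derivatives are $\nabla_{e_i}X=c_iu'e_i$ and $\nabla_{e_i}e_i=-c_iu'X$, with no summation. So a structure with constant coefficients in this frame has
\[
|\xi|^2=(u')^2\sum_ic_i^2\bigl(1-\inp{JX}{e_i}^2\bigr).
\]
Let $JX=Y$ and $Je_{2j-1}=e_{2j}$, and let $\omega$ be the K\"ahler form. Conjugating $J$ by a rotation of angle $t$ in the plane of $Y$ and $e_1$ lowers $|\xi|^2$ by $c_1^2(u')^2\sin^2t$. So $J$ is not a local minimum if $c_1\neq0$.

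For $(c_i)=(1,-1,0,\dots,0)$ we have $d\omega=0$, which is type $\Wc2$. For $(c_i)=(1,1,-1,-1,0,\dots,0)$, $J$ is integrable and $d\omega^{n-1}=0$, which is type $\Wc3$. For $(c_i)=(1,\dots,1)$, $J$ is integrable and $d(e^{-2u}\omega)=0$, which is type $\Wc4$.
\end{proof}

\section{Global minima}

We begin with a simple obstruction.

\begin{proposition}\label{flip}
A nearly K\"ahler structure with a family of type II or III is not an absolute minimum of the energy.
\end{proposition}

\begin{proof}
With the notation of Lemma \ref{families}, let $J_1$ equal $-J$ on $E_b$ and $J$ on the other blocks, all regarded as real distributions. Since $DJ_1=0$, the intrinsic torsion of $J_1$ is the part of $\xi$ which anticommutes with $J_1$. If $X\in E_b$, then $\xi_X$ anticommutes with $J_1$. If $X$ lies in another block of the family, then $\xi_X$ commutes with $J_1$. Each non-zero component of $\tau$ in this family has exactly one index in $b$. So the contribution of the family to the energy is divided by three, and the other contributions are unchanged.
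\end{proof}

\subsection{Homotopy classes}

The structure $J_1$ need not be homotopic to $J$. One might therefore hope that $J$ minimises the energy in its homotopy class, at least on irreducible manifolds. This is false. We shall reverse $J$ on a further subbundle, which costs little energy and restores the first Chern class. The resulting singularities have codimension greater than two, and we cut them off following the idea of White \cite{White}.

Let $M_p=SU(p+3)/S(U(p)\times U(2)\times U(1))$, with a normal metric and the canonical structure $J$ of a $3$-symmetric space. It is simply connected and strict nearly K\"ahler, and $D$ is its canonical homogeneous connection \cite{WG,Gray3}. It is irreducible because $SU(p+3)$ is simple \cite[Ch.~X, \S5]{KN}.

\begin{theorem}\label{homotopy}
As $p\to\infty$, the infimum of $B$ over the smooth structures on $M_p$ which are homotopic to $J$ is at most $\bigl(\frac13+O(p^{-1/2})\bigr)B(J)$.
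\end{theorem}

\begin{proof}
A point of $M_p$ is an orthogonal splitting $\C^{p+3}=P_1\oplus P_2\oplus P_3$ with dimensions $p,2,1$. We identify $(TM_p,J)$ with the sum of
\[
E_1=\Hom(P_1,P_2),\qquad E_2=\Hom(P_2,P_3),\qquad E_3=\Hom(P_3,P_1).
\]
The connection $D$ is induced by orthogonal projection onto the $P_j$. Take the metric $-\tr XY$. The non-zero components of $\tau$ on matrix units then have modulus one. Hence $(\lambda_1,\lambda_2,\lambda_3)=(2,2p,4)$ and $|\nabla J|^2=\tr r=24p$. The structure $J_1$ obtained by reversing $J$ on $E_2$ has $|\nabla J_1|^2=8p$. We normalise the volume measure to have mass one, and assume $p\geq6$. Constants $C$ are independent of $p$.

\emph{A singular competitor.} Let $z_1,z_2\in\C^{p+3}$ be fixed orthonormal vectors, and let $v_1,v_2$ be their projections to $P_1$. Put $\delta_0=|v_1\wedge v_2|$. Where $\delta_0>0$, the Gram--Schmidt process gives orthonormal sections $u_1,u_2$ of $P_1$. Since $|v_j|\leq1$,
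\[
|Du_j|\leq C\,\delta_0^{-1}\bigl(|Dv_1|+|Dv_2|\bigr).
\]
Differentiating the projection onto $P_1$ gives $|Dv_j|^2=p(1-|v_j|^2)$.

The function $|v_j|^2$ has the beta distribution with parameters $(p,3)$. Hence $\int|Dv_j|^4=12p^2/((p+3)(p+4))\leq12$. Moreover, $\delta_0=|v_1||v_2'|$, where $v_2'$ is the projection of $z_2$ to $P_1\cap z_1^\perp$. This plane is uniformly distributed in $z_1^\perp$, so $|v_2'|^2$ has the beta distribution with parameters $(p-1,3)$. For parameters $(q,3)$, the moment of order $-4$ is
\[
\frac{q(q+1)(q+2)}{(q-2)(q-3)(q-4)},
\]
which is bounded for $q\geq5$. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{moments}
\int\delta_0^{-4}\leq C,\qquad \|Du_j\|\leq C .
\end{equation}

Let $\Pi$ be the orthogonal projection onto
\[
F'=\Hom(\C u_1,P_2)\oplus\Hom(P_3,\C u_1\oplus\C u_2)\subset E_1\oplus E_3 .
\]
Put $J'=J_1-2J\Pi$. This is $J$ reversed on $F=E_2\oplus F'$. As $F'$ has complex rank four, $|D\Pi|\leq C(|Du_1|+|Du_2|)$ and $|[\xi,J\Pi]|^2\leq\tr(r\Pi)\leq32$. By \eqref{moments},
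\begin{equation}\label{competitor}
\|\nabla J'\|\leq\sqrt{8p}+C .
\end{equation}

\emph{A singular homotopy.} The sections $u_1,u_2$ identify $F$ unitarily with $W_1\oplus W_2\oplus W_3$, where
\[
W_1=E_2,\qquad W_2=P_2,\qquad W_3=P_3^*\oplus P_3^* .
\]
Put $W_4=\det W_2\oplus\det W_3$, and note that $\det W_4=(\det W_1)^*$. Each $W_j$ is a Hermitian bundle of rank two on all of $M_p$. Choose a smooth section $s_j$ of $W_j$ transverse to zero, and put $\delta_j=|s_j|$. Where $\delta_j>0$, the section $s_j/\delta_j$ gives a unitary isomorphism $W_j\cong\C\oplus\det W_j$. So, on the open set $\Omega$ where $\delta_0,\dots,\delta_4$ are all positive,
\[
F\cong\C^4\oplus\det W_1\oplus(\det W_1)^*=U\oplus\bar U,\qquad U=\C^2\oplus\det W_1 .
\]
The map $I(u,\bar v)=(-v,\bar u)$ is an orthogonal complex structure on $F$ which anticommutes with $J$. On $\Omega$, let $J(t)$ equal $\cos t\,J+\sin t\,I$ on $F$, and $J$ on $F^\perp$. Then $J(0)=J$ and $J(\pi)=J'$. By construction, $|\nabla J(t)|\leq C_p\sum_j\delta_j^{-1}$, where $C_p$ may depend on $p$.

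\emph{Cutting off.} Fix $p$. Let $\psi:[0,\infty)\to[0,1]$ be smooth, with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Put $\chi=\prod_{j=0}^4\psi(\delta_j/\epsilon)$. The structures $J(t\chi)$, $0\leq t\leq\pi$, extend smoothly by $J$ to $M_p$. So $J^\epsilon=J(\pi\chi)$ is smooth and homotopic to $J$.

It equals $J'$ outside the set where some $\delta_j\leq2\epsilon$. That set has measure $O(\epsilon^4)$, by transversality and \eqref{moments}, and on it $|\nabla J^\epsilon|=O(\epsilon^{-1})$. Hence $\|\nabla J^\epsilon\|^2\leq\|\nabla J'\|^2+O(\epsilon^2)$. Let $\epsilon\to0$, and compare \eqref{competitor} with $\|\nabla J\|^2=24p$.
\end{proof}

\subsection{Exceptional 3-symmetric spaces}

Let $M=K/H$ be a compact, simply connected, non-K\"ahler $3$-symmetric space. Write $\mathfrak k=\mathfrak h\oplus\mathfrak n$ and $\mathfrak n^{\C}=\mathfrak n^+\oplus\mathfrak n^-$ for the splittings given by the automorphism of order three. Suppose that $K$ and $H$ have the same rank and that $\mathfrak n^+$ is irreducible. By the classification of Wolf and Gray \cite{WG}, $M$ is then $G_2/SU(3)=S^6$ or one of the following five spaces. We take $K$ to be the adjoint group.

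\begin{center}
\small
\begin{tabular}{llllll}
$\mathfrak k$&$\mathfrak h$&$\mathfrak n^+$&$\lambda$&$C_H$ on $\mathfrak h$&values of $C_K$\\ \hline
$\mathfrak f_4$&$2\,\mathfrak{su}(3)$&$\C^3\otimes S^2\C^3$&$6$&$6,\ 3$&$0,12,18,24,26,\dots$\\
$\mathfrak e_6$&$3\,\mathfrak{su}(3)$&$\C^3\otimes\C^3\otimes\C^3$&$8$&$6$&$0,24,36,\dots$\\
$\mathfrak e_7$&$\mathfrak{su}(3)\oplus\mathfrak{su}(6)$&$\C^3\otimes\Lambda^2\C^6$&$12$&$6,\ 12$&$0,36,56,\dots$\\
$\mathfrak e_8$&$\mathfrak{su}(9)$&$\Lambda^3\C^9$&$20$&$18$&$0,60,96,\dots$\\
$\mathfrak e_8$&$\mathfrak{su}(3)\oplus\mathfrak e_6$&$\C^3\otimes\C^{27}$&$20$&$6,\ 24$&$0,60,96,\dots$
\end{tabular}
\end{center}

The invariant metric is normalised so that the long roots of $\mathfrak k$ have squared length $2$. The operators $C_K$ and $C_H$ are the Casimir operators for this metric. Their value on an irreducible module of highest weight $\mu$ is $(\mu,\mu+2\varrho)$, where $\varrho$ is half the sum of the positive roots. The number $\lambda$ is the value of $C_H$ on $\mathfrak n^+$, and the adjoint representation has $C_K=3\lambda$. The last column lists the lowest values of $C_K$; for $F_4$ they belong to the modules of dimensions $1,26,52,273,324$. For the branching rules used below, see \cite{Sl}.

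\begin{theorem}\label{five}
On each of these five spaces, the canonical nearly K\"ahler structure $J$ is an absolute minimum of the energy, and $\pm J$ are the only ones.
\end{theorem}

\begin{proof}
By Lemma \ref{exact}, it suffices to show that $Q_J(w)\geq0$ for every skew-symmetric field $w$, with equality only for $w\in\mathbb RJ$. Write $w=\varphi+\eta$ as in Lemma \ref{form}.

\emph{Algebraic facts.} The curvature of $D$ is $R(X,Y)=-\ad[X,Y]_{\mathfrak h}$, and there is a single block, of type I. Let $\sqrt{-1}A$ run over the matrices by which an orthonormal basis of $\mathfrak h$ acts on $\mathfrak n^+$. Then $R_{i\bar jk\bar l}=\sum_AA_{ij}A_{kl}$. Thus \eqref{einstein} shows that $r$ is the number $\lambda$ of the table. On $\Lambda^2\mathfrak n^+$ we have $C_H=2\lambda+2\sum_AA\otimes A$, and the last term is non-positive by \eqref{bianchi}. So
\begin{equation}\label{casphi}
C_H\leq2\lambda\qquad\text{on }\un^\perp .
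\end{equation}

In each row of the table, $\un^{\C}=\mathfrak n^+\otimes\mathfrak n^-$ is multiplicity free. The largest value of $C_H$ on it is $2\lambda+2(\mu_+,\mu_-)$, where $\mu_\pm$ are the highest weights of $\mathfrak n^\pm$. These are distinct roots of $\mathfrak k$, so
\begin{equation}\label{caseta}
C_H\leq2\lambda+2\qquad\text{on }\un .
\end{equation}

If $\eta\in\ad\mathfrak h$, then $[\eta,\xi_X]=\xi_{\eta X}$, and so $|[\xi,\eta]|^2=\frac\lambda4|\eta|^2$. For general $\eta\in\un$, write $\inp{\eta Z_j}{\bar Z_k}=\sqrt{-1}\,Y_{jk}$, with $Y$ Hermitian. With $N$ as in Lemma \ref{typeI}, we have
\begin{gather*}
|\eta|^2=2|Y|^2,\qquad|[\xi,\eta]|^2=\lambda|Y|^2-N(Y),\\
\inp{C_H\eta}{\eta}=2\sum_A|[A,Y]|^2=4\lambda|Y|^2-4R_{i\bar jk\bar l}Y_{jk}Y_{li}.
\end{gather*}
If $\eta\perp\ad\mathfrak h$, then $R_{k\bar ji\bar l}Y_{jk}=0$, and \eqref{bianchi} gives $R_{i\bar jk\bar l}Y_{jk}Y_{li}=-N(Y)$. In that case, therefore,
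\[
|[\xi,\eta]|^2=\lambda|\eta|^2-\tfrac14\inp{C_H\eta}{\eta}.
\]

\emph{The mixed term.} The $(2,0)$-part of $[\xi_{\bar Z_i},\eta]$ vanishes. So $[\xi,\eta]$ pairs only with the $(1,0)$-derivative of the $(2,0)$-part of $\varphi$, and with its conjugate. By \eqref{bochner}, these account for half of $\|D\varphi\|^2$. Hence
\[
4\Bigl|\int\inp{D\varphi}{[\xi,\eta]}\Bigr|\leq2\sqrt2\,\|D\varphi\|\,\|[\xi,\eta]\|\leq\tfrac34\|D\varphi\|^2+\tfrac83\|[\xi,\eta]\|^2 .
\]
Now \eqref{full} yields
\begin{equation}\label{split}
Q_J(w)\geq\tfrac14\bigl(\|D\varphi\|^2-2\lambda\|\varphi\|^2\bigr)+\bigl(\|D\eta\|^2-\lambda\|\eta\|^2-\tfrac53\|[\xi,\eta]\|^2\bigr).
\end{equation}

\emph{Harmonic analysis.} The form $Q_J$ is $K$-invariant, so we may assume that $C_Kw=cw$. We have $D^*D=C_K-C_H$ (compare \cite{MS}). By Frobenius reciprocity, $w$ has components only in those $H$-constituents of the fibre which occur in a $K$-module with Casimir value $c$. If $c=0$, then $w$ is invariant, so $w\in\mathbb RJ$ and $Q_J(w)=0$.

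Let $c>0$, and let $c'$ be the value of $C_H$ on a constituent which occurs. We claim that
\[
\begin{array}{ll}
c-c'\geq2\lambda&\text{for constituents of }\un^\perp,\\[1mm]
c-c'>\frac{17}{12}\lambda&\text{for constituents of }\ad\mathfrak h,\\[1mm]
c>\frac83\lambda+\frac7{12}c'&\text{for the other constituents of }\un .
\end{array}
\]
By the algebraic facts, the claim makes the first bracket in \eqref{split} non-negative, and the second positive unless $\eta=0$. If $\eta=0$, it gives $Q_J(w)\geq\frac32\lambda\|\varphi\|^2$. So the claim implies the theorem. Note that $c'\leq\frac65\lambda$ on $\ad\mathfrak h$, by the table. There are three cases.

(a) $c\geq4\lambda$. The first inequality follows from \eqref{casphi}, and the second is clear. The third follows from \eqref{caseta} when $\lambda\geq8$, and also when $\lambda=6$ and $c\geq26$. There remains the $273$-dimensional module of $F_4$, with $c=24$. In terms of dimensions, $\un^{\C}=(\mathbf1+\mathbf8)\otimes(\mathbf1+\mathbf8+\mathbf{27})$. The constituent $\mathbf8\otimes\mathbf{27}$ does not occur, because its highest weight has squared length $6$, while the weights of the module have squared length at most $3$. The other constituents have $c'\leq9$, which suffices.

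(b) $c=3\lambda$, the adjoint module $\mathfrak h^{\C}\oplus\mathfrak n^+\oplus\mathfrak n^-$. The element of order three in $H$ acts trivially on $\un$ and has no fixed vector in $\un^\perp$. So the constituents of $\un^\perp$ which occur are copies of $\mathfrak n^\pm$, with $c-c'=2\lambda$. Those of $\un$ lie in $\ad\mathfrak h$, because $\un^{\C}$ is multiplicity free. They have $c-c'\geq\frac95\lambda$.

(c) $K=F_4$ and $c=12$. The $26$-dimensional module restricts to $\mathbf1\otimes\mathbf8$ and two constituents of dimension nine. The latter do not occur in $\Lambda^2\mathfrak n^{\C}$. The former occurs only in $\ad\mathfrak h$, and has $c-c'=9>\frac{17}{2}$.
\end{proof}

\begin{corollary}\label{global}
Let $M$ be a closed, simply connected, irreducible, strict nearly K\"ahler manifold, with $\dim M>6$ and non-zero Euler characteristic. Its structure is an absolute minimum of the energy if and only if $M$ is, up to scale, one of the five spaces of Theorem \ref{five}.
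\end{corollary}

\begin{proof}
Suppose that $J$ is an absolute minimum. By irreducibility there is a single family, and by Proposition \ref{flip} it has type I. So the holonomy of $D$ is irreducible on $T^{1,0}M$. In dimension greater than six, this implies that $M$ is homogeneous \cite[Proposition 2.3 and Corollary 3.1]{Nagy}. A homogeneous strict nearly K\"ahler manifold is a $3$-symmetric space $K/H$ with its canonical structure \cite{But}. Here $\mathfrak n^+$ is irreducible, and $K$ and $H$ have the same rank because the Euler characteristic is non-zero. So $M$ appears in the table. The converse is Theorem \ref{five}.
\end{proof}

\end{document}
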